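\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=3.2cm,right=3.2cm]{geometry}

\newcommand{\uhp}{\upharpoonright}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ADS}{\mathrm{ADS}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{On first countable spaces without $\sigma$-closed-discrete dense sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space is \emph{$e$-separable} if a countable union of closed discrete sets is dense in it. We study whether all perfect, first countable, regular spaces can be $e$-separable. We show that Martin's Axiom yields a perfectly normal counterexample, and that the absence of counterexamples implies the Axiom of Determinacy in $L(\mathbb R)$. In the other direction, the Proper Forcing Axiom implies that every first countable regular space of density $\aleph_1$, and every compact space of $\pi$-weight $\aleph_1$, has a $\sigma$-discrete dense subset. We also answer four questions of Dias and Soukup, three of them in ZFC.
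\end{abstract}
\maketitle

\section{Introduction}

A space is \emph{$d$-separable} if it has a $\sigma$-discrete dense subset, and \emph{$e$-separable} if the countably many discrete pieces can be taken to be closed. Both notions originate in Kurepa's work on Suslin's problem; see \cite{DS} for their history. They coincide for \emph{perfect} spaces, those in which closed sets are $G_\delta$.

The classical question about these notions, due to Maurice, is whether ZFC provides a perfect GO-space that is not $e$-separable \cite{BHL,QT}. Dias and Soukup \cite{DS} record it together with its version for perfect $T_3$ spaces. In that generality Moore's $L$-space \cite{Moore} is an example. However, perfect GO-spaces are first countable, and Szentmikl\'ossy \cite{Sz} proved that there are no first countable $L$-spaces under $\mathrm{MA}+\neg\mathrm{CH}$. What remains of the unordered problem is therefore the following.

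\begin{question}\label{q}
Is there a perfect, first countable, regular space that is not $e$-separable?
\end{question}

A Suslin line is such a space, and so is the first countable $L$-space that Todor\v cevi\'c constructed from $\mf b=\omega_1$ \cite{T86,T89}. Qiao \cite{Qiao} found non-archimedean examples in certain models of Martin's Axiom. Our first main result, proved in Section \ref{examples}, shows that there are examples in \emph{every} model of Martin's Axiom, and in every model without substantial large cardinal strength.

\begin{thmA}
Each of the following implies that there is a first countable, perfectly normal space that is not $e$-separable:
\begin{enumerate}
\item $\mf p=\mf b$; in particular, Martin's Axiom;
\item $\square^*_\lambda$ for some singular $\lambda$ of countable cofinality;
\item the failure of the Singular Cardinal Hypothesis.
\end{enumerate}
Consequently, if there is no such space, then $\mathrm{AD}$ holds in $L(\mathbb R)$.
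\end{thmA}

Thus forcing axioms as strong as PFA or Martin's Maximum cannot remove all examples. We fall short of a ZFC example: we do not decide Question \ref{q} when (1)--(3) all fail. Our second main result, proved in Section \ref{pfa}, determines exactly how much PFA does remove. It requires neither an order nor perfectness.

\begin{thmB}
Assume $\mathrm{PFA}$. Then every first countable regular space of density at most $\aleph_1$ is $d$-separable, and so is every compact space of $\pi$-weight at most $\aleph_1$.
\end{thmB}

Under PFA, this contains both Szentmikl\'ossy's theorem and the known solution of Maurice's problem for density $\aleph_1$, which comes from Todor\v cevi\'c's work on $\mathrm{MA}+\neg\mathrm{wKH}$ \cite{T81,QT}. Theorems A and B together show that, under PFA, the least density of a space as in Question \ref{q} is $\aleph_2$.

We then turn to the four problems in Sections 3 and 4 of \cite{DS}. In Section \ref{squares} we construct a non-separable countably compact space with $e$-separable square. In Section \ref{sizes} we construct a $d$-separable space $X$ with no $\sigma$-discrete dense set of size $d(X)$, and a dense subset of $2^{\omega_2}$ of size $\aleph_1$ whose $\sigma$-discrete subsets are nowhere dense. These three results are theorems of ZFC. Finally, we show that the space $X$ can consistently be compact.

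\medskip

All spaces are Hausdorff, and our topological terminology follows \cite{E}. For ordinal-valued functions $f,g$ on $\omega$, we write $f\le_m g$ if $f(n)\le g(n)$ for all $n\ge m$, and $f\le g$ for $f\le_0 g$. The relations $\le^*$ and $<^*$ are the usual ones modulo finite sets.

\section{Preliminaries}

We begin with three standard observations.

\begin{obs}\label{de}
A perfect space is $e$-separable iff it is $d$-separable.
\end{obs}

Indeed, a discrete set is open in its closure, so in a perfect space it is an $F_\sigma$.

\begin{obs}\label{local}
If every non-empty open subset of $X$ contains a non-empty $d$-separable open set, then $X$ is $d$-separable. In particular, locally countable spaces are $d$-separable.
\end{obs}

To see this, take a maximal disjoint family of $d$-separable open sets.

\begin{obs}[{\cite[Section 1.5]{E}}]\label{pn}
If every open $U\subseteq X$ is a countable union of open sets whose closures lie in $U$, then $X$ is perfectly normal.
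\end{obs}

Next we list the set theory that we use.

\begin{fact}\label{b}
There is a $<^*$-increasing sequence $(f_\alpha)_{\alpha<\mf b}$ of increasing functions in $\omega^\omega$ that is $\le^*$-unbounded. Such a sequence remains unbounded when restricted to any infinite subset of $\omega$.
\end{fact}

\begin{fact}[Bell \cite{Bell}]\label{bell}
In a $\sigma$-centered poset, any family of fewer than $\mf p$ dense sets is met by a filter.
\end{fact}

Let $\lambda$ be singular of countable cofinality. A \emph{scale} for $\lambda$ consists of an increasing sequence of regular cardinals $\lambda_n$ with supremum $\lambda$, and a $<^*$-increasing sequence of length $\lambda^+$ that is $<^*$-cofinal in $\prod_n\lambda_n$. The principle $\ADS_\lambda$ asserts that there are cofinal sets $A_\alpha\subseteq\lambda$ of order type $\omega$, for $\alpha<\lambda^+$, with the following property. For each $\gamma<\lambda^+$, the sets $A_\alpha$ with $\alpha<\gamma$ can be made pairwise disjoint by deleting a finite set from each.

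\begin{fact}[Shelah \cite{Sh}; Cummings, Foreman and Magidor \cite{CFM}; see also \cite{Eis}]\label{ads}
Every singular $\lambda$ of countable cofinality has a scale, and $\square^*_\lambda$ implies $\ADS_\lambda$. If the Singular Cardinal Hypothesis fails, then $\ADS_\lambda$ holds for some such $\lambda$.
\end{fact}

\begin{fact}[Steel \cite{St}]\label{steel}
If $\square_\lambda$ fails at a singular strong limit $\lambda$, then $\mathrm{AD}$ holds in $L(\mathbb R)$.
\end{fact}

\section{Perfectly normal examples}\label{examples}

The topology used in this section is due to Todor\v cevi\'c \cite{T86,T89}, as is the fact that it has no large discrete subspaces. What we add is that it can be perfectly normal while far from hereditarily Lindel\"of. First, we combine $\ADS_\lambda$ with a scale.

\begin{lemma}\label{scale}
Suppose that $\lambda$ is singular of countable cofinality and $\ADS_\lambda$ holds. Then there is a scale $(f_\alpha)_{\alpha<\lambda^+}$ with the following property. For each $\gamma<\lambda^+$ there are numbers $m_\alpha$, $\alpha<\gamma$, such that $f_\alpha(n)\ne f_\beta(n)$ whenever $\alpha<\beta<\gamma$ and $n\ge m_\alpha,m_\beta$.
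\end{lemma}

\begin{proof}
Let $(h_\alpha)_{\alpha<\lambda^+}$ be a scale in $\prod_n\lambda_n$, and let the sets $A_\alpha$ witness $\ADS_\lambda$. Put $f_\alpha(0)=0$. For $n\geq 1$ put
\[
a_\alpha(n)=\max\bigl(\{0\}\cup(A_\alpha\cap\lambda_{n-1})\bigr),\qquad
f_\alpha(n)=\lambda_{n-1}\cdot h_\alpha(n)+a_\alpha(n),
\]
using ordinal arithmetic. The $f_\alpha$ again form a scale. The value $f_\alpha(n)$ determines $a_\alpha(n)$, and $a_\alpha(n)$ eventually belongs to any given cofinite subset of $A_\alpha$. This gives the required property.
\end{proof}

We treat two cases in parallel.

\smallskip
\noindent\emph{$\cdot$ Case I.} $\theta=\mf b$, and $(f_\alpha)_{\alpha<\theta}$ is as in Fact \ref{b}.

\noindent\emph{$\cdot$ Case II.} $\theta=\lambda^+$, and $(f_\alpha)_{\alpha<\theta}$ is as in Lemma \ref{scale}.
\smallskip

In both cases $\theta$ is regular and uncountable. Let $X=\{f_\alpha:\alpha<\theta\}$ and $X_\gamma=\{f_\alpha:\alpha<\gamma\}$. For $f\in X$ and $k\in\omega$, let
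\[
N(f,k)=\{g\in X: g\uhp k=f\uhp k\text{ and }f\le g\}.
\]
If $g\in N(f,k)$, then $N(g,k)\subseteq N(f,k)$. So these sets are open neighbourhood bases for a first countable topology on $X$. This topology refines the one inherited from the product of discrete spaces, in which each $N(f,k)$ is closed. Hence $X$ is zero-dimensional. Since $N(f_\gamma,0)\cap X_\gamma=\emptyset$, we have $d(X)=\theta$.

Let $\mc U$ be a family of open subsets of $X$. Let $T$ be the set of finite sequences $t$ for which there is $g\in X$ extending $t$ such that $N(g,|t|)$ lies in a member of $\mc U$. For each $t\in T$ fix one such $g$, call it $g_t$, and put $N_t=N(g_t,|t|)$. Note that $|T|<\theta$, and that if $f\in\bigcup\mc U$ then $f\uhp l\in T$ for all large $l$.

\begin{lemma}\label{cover}
The set $\bigcup\mc U\setminus\bigcup_{t\in T}N_t$ has size less than $\theta$.
\end{lemma}

\begin{proof}
In Case I the set $T$ is countable. Choose $h\in X$ and numbers $m_t\ge|t|$ with $g_t\le_{m_t}h$ for all $t\in T$. Suppose that $f\in\bigcup\mc U$ lies in no $N_t$ and that $h<^*f$; the last condition excludes fewer than $\theta$ points. Let $l$ be so large that $h\le_l f$ and $t=f\uhp l\in T$.

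If $f(l)\ge g_t(m_t)$, then $g_t(n)\le f(n)$ for $l\le n<m_t$, because both functions are increasing. Also $g_t(n)\le h(n)\le f(n)$ for $n\ge m_t$. So $f\in N_t$, which is false. Therefore
\[
f(l)<g_{f\uhp l}(m_{f\uhp l})\quad\text{for all large } l.
\]
The functions with this property are branches of countably many finitely branching trees. They form a $\le^*$-bounded set, which contains fewer than $\mf b$ members of $X$.

In Case II, let $h(n)=\sup\{g_t(n):t\in T,\ |t|\le n\}$. There are fewer than $\lambda_n$ such $t$, so $h(n)<\lambda_n$. All but at most $\lambda$ many $f\in\bigcup\mc U$ satisfy $h<^*f$. For such an $f$, choose $l$ with $h\le_l f$ and $t=f\uhp l\in T$. Then $g_t\le_l h\le_l f$, so $f\in N_t$.
\end{proof}

\begin{corol}\label{notd}
$X$ is not $d$-separable.
\end{corol}

\begin{proof}
Let $D\subseteq X$ be discrete. Apply Lemma \ref{cover} to a cover of $D$ by open sets that each contain one point of $D$. It follows that $|D|<\theta$. Hence $\sigma$-discrete sets have size less than $\theta=d(X)$.
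\end{proof}

\begin{thm}\label{caseII}
In Case II, the space $X$ is perfectly normal and hereditarily paracompact.
\end{thm}

\begin{proof}
It suffices to refine an arbitrary family $\mc U$ of open sets by a $\sigma$-discrete family of clopen sets with the same union. This shows that open subspaces are paracompact, and that open sets are countable unions of clopen sets.

For each $k$, the restriction map $f\mapsto f\uhp k$ partitions $X$ into clopen sets. The sets $N_t$ with $|t|=k$ lie in distinct pieces of this partition, so they form a discrete family. By Lemma \ref{cover}, the points of $\bigcup\mc U$ that lie in no $N_t$ all belong to some $X_\gamma$.

Take numbers $m_\alpha$ for this $\gamma$ from Lemma \ref{scale}. For each $f_\alpha\in X_\gamma\cap\bigcup\mc U$, choose $k_\alpha>m_\alpha$ such that $N(f_\alpha,k_\alpha)$ lies in a member of $\mc U$. If $\alpha\ne\beta$ and $k_\alpha=k_\beta=k$, then $f_\alpha(k-1)\ne f_\beta(k-1)$. So the sets $N(f_\alpha,k_\alpha)$ with $k_\alpha=k$ also form a discrete family.
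\end{proof}

\begin{thm}\label{caseI}
If $\mf p=\mf b$, then in Case I the space $X$ is perfectly normal.
\end{thm}

\begin{proof}
Let $U\subseteq X$ be open. By Lemma \ref{cover}, there is $\gamma<\mf b$ such that $U\setminus X_\gamma$ is covered by countably many clopen subsets of $U$. The set $U\cap X_\gamma$ is the union of the countably many sets
\[
F_s=\{f\in X_\gamma: s\subseteq f,\ N(f,|s|)\subseteq U,\ f\le_{|s|}f_\gamma\}\qquad(s\in\omega^{<\omega}).
\]
Fix $s$ and write $F=F_s$. By Observation \ref{pn}, it suffices to cover $F$ by countably many open sets with closures in $U$. Let $G=\{g\in X_\gamma\setminus U:s\subseteq g\}$.

\begin{clm}\label{split}
We can write $F=\bigcup_{j\in\omega}F^j$ so that, for each $j\in\omega$ and $g\in G$, there is $l\in\omega$ such that no $f\in F^j$ satisfies $f\uhp l\le g\uhp l$.
\end{clm}

\begin{proof}
For $g\in G$, the set $K_g=\{x\in\omega^\omega:x\le g\}$ is compact in the usual topology of $\omega^\omega$. It is disjoint from $F$, since $f\in F\cap K_g$ would give $g\in N(f,|s|)\subseteq U$.

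Consider the poset of finite sequences $(a_j,W_j)_{j<n}$, where $a_j\subseteq F$ is finite and $W_j$ is a finite union of basic clopen subsets of $\omega^\omega$ disjoint from $a_j$. A stronger condition may lengthen the sequence and enlarge all of its sets. Finitely many conditions with the same $(W_j)_{j<n}$ have a common extension, so the poset is $\sigma$-centered.

For $f\in F$, the conditions with $f\in\bigcup_j a_j$ are dense. For $g\in G$ and $j\in\omega$, the conditions with $K_g\subseteq W_j$ are dense, by compactness. These are fewer than $\mf b=\mf p$ dense sets, so Fact \ref{bell} gives a filter meeting all of them. Let $F^j$ be the union of the sets $a_j$ that occur in the filter.

Each $K_g$ is now covered by finitely many basic clopen sets disjoint from $F^j$. Any $l$ that bounds the lengths of the sequences defining these sets is as required.
\end{proof}

Let $V_j=\bigcup\{N(f,|s|):f\in F^j\}$, an open set containing $F^j$. Suppose that $g\in\overline{V_j}$. Then $s\subseteq g$, and for every $l$ there is $f\in F^j$ with $f\uhp l\le g\uhp l$. If $g\in X_\gamma$, then Claim \ref{split} shows that $g\notin G$, so $g\in U$. If $g\notin X_\gamma$, choose $l\ge|s|$ with $f_\gamma\le_l g$, and take the corresponding $f$. Since $f\le_l f_\gamma$, we get $f\le g$, so $g\in N(f,|s|)\subseteq U$. Thus $\overline{V_j}\subseteq U$.
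\end{proof}

\begin{proof}[Proof of Theorem A]
Under (1), apply Corollary \ref{notd} and Theorem \ref{caseI}. Under (2) or (3), apply Fact \ref{ads}, Corollary \ref{notd} and Theorem \ref{caseII}. If there is no example, then $\square^*_\lambda$ fails for $\lambda=\beth_\omega$. Hence so does $\square_\lambda$, and Fact \ref{steel} applies.
\end{proof}

\section{Spaces of $\pi$-weight $\aleph_1$}\label{pfa}

We now prove Theorem B, using Todor\v cevi\'c's method of elementary submodels as side conditions \cite{T89}. Call a family $\mc E$ of open subsets of a space \emph{small} if some $\sigma$-discrete set meets the closure of every member of $\mc E$. A countable union of small families is small. We say that a set \emph{pierces} a family if it meets each of its members.

The next lemma, a theorem of ZFC, is what makes our forcing proper. Its use of first countability is in the spirit of \cite{Sz}.

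\begin{lemma}\label{pierce}
Let $X$ be first countable or compact, let $n\in\omega$, and let $\mc E$ be a family of at most $\aleph_1$ open subsets of $X$. If every countable subfamily of $\mc E$ is pierced by a set of at most $n$ points, then $\mc E$ is small.
\end{lemma}

\begin{proof}
We argue by induction on $n$. We may assume that $\mc E\ne\emptyset$, so $n>0$. Write $\mc E=\{B_\xi:\xi<\omega_1\}$, allowing repetitions. Choose $y_\xi\in X^n$ so that each $B_\eta$ with $\eta\le\xi$ contains a coordinate of $y_\xi$.

If $X$ is compact, let $z\in X^n$ be the limit of the $y_\xi$ along a uniform ultrafilter on $\omega_1$. The closure of each $B_\eta$ contains a coordinate of $z$, so $\mc E$ is small. Now let $X$ be first countable.

\smallskip
\noindent\emph{$\cdot$ Case 1.} There are $z\in X$ and $i<n$ such that every neighbourhood of $z$ contains $y_\xi(i)$ for uncountably many $\xi$.

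Let $\{O_l:l\in\omega\}$ be a base at $z$, and let $\mc E_l=\{B\in\mc E:B\cap O_l=\emptyset\}$. Given a countable subfamily of $\mc E_l$, choose $\xi$ above indices of all its members with $y_\xi(i)\in O_l$. The other $n-1$ coordinates of $y_\xi$ pierce the subfamily. By induction, each $\mc E_l$ is small. The remaining members of $\mc E$ have $z$ in their closures, so $\mc E$ is small.

\smallskip
\noindent\emph{$\cdot$ Case 2.} There are no such $z$ and $i$.

Then $Y=\{y_\xi(i):\xi<\omega_1,\ i<n\}$ is locally countable. By Observation \ref{local}, it has a $\sigma$-discrete dense subset. This subset meets every open set that meets $Y$, and hence every member of $\mc E$.
\end{proof}

\begin{proof}[Proof of Theorem B]
A first countable space of density at most $\aleph_1$ has $\pi$-weight at most $\aleph_1$. So let $X$ be regular, of $\pi$-weight at most $\aleph_1$, and either first countable or compact. Suppose that $X$ is not $d$-separable. By Observation \ref{local}, some non-empty open set has no non-empty $d$-separable open subset. Replacing $X$ by the closure of this set, we may assume that
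\begin{equation}\label{nwd}
X\ne\emptyset\text{ and every $\sigma$-discrete subset of $X$ is nowhere dense.}
\end{equation}
We will find a $\sigma$-discrete dense subset of $X$, contradicting \eqref{nwd}.

Fix a $\pi$-base $\mc B$ of size at most $\aleph_1$ and a large regular cardinal $\chi$. By a \emph{model} we mean a countable $N\prec H_\chi$ that has $X$, its topology and $\mc B$ as elements. Call $B\in\mc B$ \emph{free over $N$} if $\overline B$ is disjoint from every discrete subset of $X$ that belongs to $N$. In that case $B\cap N=\emptyset$. By \eqref{nwd} and regularity, every non-empty open set contains a member of $\mc B$ that is free over $N$.

\begin{clm}\label{model}
Let $N$ be a model, and let $\mc E\in N$ be a subfamily of $\mc B$.
\begin{enumerate}
\item If some member of $\mc E$ is free over $N$, then $\mc E$ is not small.
\item If $\mc E$ is not small and $Y\subseteq X$ is finite, then some member of $\mc E\cap N$ is disjoint from $Y$.
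\end{enumerate}
\end{clm}

\begin{proof}
If $\mc E$ is small, then a sequence of discrete sets witnessing this can be found in $N$, and all its terms belong to $N$. This proves (1). For (2), Lemma \ref{pierce} gives a countable $\mc E'\subseteq\mc E$ that is not pierced by any set of at most $|Y|$ points. By elementarity we can take $\mc E'\in N$, and then $\mc E'\subseteq N$.
\end{proof}

Let $\mathbb P$ consist of the finite sets $\{(N_i,x_i,B_i,c_i):i<k\}$ such that
\begin{itemize}
\item[(a)] $N_i$ is a model, $x_i\in B_i\in\mc B$, $B_i$ is free over $N_i$, and $c_i\in\omega$;
\item[(b)] if $i<j$, then $(N_i,x_i,B_i)\in N_j$;
\item[(c)] if $i<j$ and $c_i=c_j$, then $x_j\notin B_i$.
\end{itemize}
We order $\mathbb P$ by reverse inclusion and call $c_i$ the \emph{colour} of the quadruple. Given $p\in\mathbb P$, a model $N\ni p$ and $O\in\mc B$, we can extend $p$ by a quadruple $(N,x,B,c)$ with $x\in O$: take $B\subseteq O$ free over $N$, and a colour not used in $p$.

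\begin{clm}
$\mathbb P$ is proper.
\end{clm}

\begin{proof}
Let $M$ be a countable elementary submodel of a sufficiently large $H_\vartheta$, containing $\mathbb P$ and the objects used to define it, and let $p\in\mathbb P\cap M$. Extend $p$ to $q$ by a quadruple whose model is $M\cap H_\chi$. We show that $q$ is $(M,\mathbb P)$-generic.

Let $\mc D\in M$ be dense open in $\mathbb P$, and let $r\in\mc D$ extend $q$. We need a member of $\mc D\cap M$ compatible with $r$. Put $r_0=r\cap M\in M$. List the remaining quadruples of $r$ in increasing order as $(N_i,x_i,B_i,c_i)$, $i<m$. Thus $N_0=M\cap H_\chi$.

Consider all conditions in $\mc D$ that consist of $r_0$ followed by $m$ further quadruples. Let $\mc F_m\subseteq\mc B^m$ be the set of sequences of third coordinates of these further quadruples. By downward recursion on $i<m$, define for $\bar B\in\mc B^i$
\[
\mc E(\bar B)=\{B\in\mc B:\bar B^\frown B\in\mc F_{i+1}\},\qquad
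\mc F_i=\{\bar B\in\mc B^i:\mc E(\bar B)\text{ is not small}\}.
\]
All the sets $\mc F_i$ belong to $N_0$.

We have $(B_0,\dots,B_{m-1})\in\mc F_m$. Suppose that $(B_0,\dots,B_i)\in\mc F_{i+1}$. Then $\mc E(B_0,\dots,B_{i-1})$ belongs to $N_i$ and contains $B_i$, which is free over $N_i$. By Claim \ref{model}(1), $(B_0,\dots,B_{i-1})\in\mc F_i$. It follows that the empty sequence belongs to $\mc F_0$.

Now apply Claim \ref{model}(2) in $N_0$, $m$ times. We obtain $(B'_0,\dots,B'_{m-1})\in\mc F_m\cap N_0$ with each $B'_i$ disjoint from $\{x_0,\dots,x_{m-1}\}$. Choose $r'\in\mc D\cap M$ witnessing that this sequence is in $\mc F_m$. Since $r'\in N_0$, the set $r\cup r'$ satisfies (a) and (b). It satisfies (c) because $r$ and $r'$ do, and because $x_j\notin B'_i$ for all $i,j<m$. So $r\cup r'$ extends both $r$ and $r'$.
\end{proof}

By PFA, there is a filter $G\subseteq\mathbb P$ such that every $O\in\mc B$ contains the point $x$ of some quadruple in $\bigcup G$. These points form a dense set. Suppose that $(N,x,B,c)$ and $(N',x',B',c)$ belong to $\bigcup G$, with $N\in N'$. Then $x'\notin B$ by (c), and $x\notin B'$ because $x\in N'$. So the points of each colour form a discrete set, and we have contradicted \eqref{nwd}.
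\end{proof}

\begin{corol}
Under $\mathrm{PFA}$, the least density of a perfect, first countable, regular space that is not $e$-separable is $\aleph_2$. Under $\mf b=\omega_1$ it is $\aleph_1$.
\end{corol}

\begin{proof}
PFA implies $\mf p=\mf b=\aleph_2$, and the space of Theorem \ref{caseI} has density $\mf b$. The lower bound under PFA follows from Theorem B and Observation \ref{de}.
\end{proof}

\section{Squares of countably compact spaces}\label{squares}

A countably compact space is $e$-separable only if it is separable. Problem 3.10 of \cite{DS} asks whether its square can be $e$-separable nevertheless. We obtain an example by adapting Nov\'ak's method of choosing accumulation points \cite{Nov}.

\begin{thm}
There is a non-separable, countably compact Tychonoff space $X$ such that $X^2$ is $e$-separable.
\end{thm}

\begin{proof}
Let $K$ be the Stone space of the regular open algebra of $D(\omega_1)^\omega$, where $D(\omega_1)$ is discrete of size $\aleph_1$. Then $K$ is compact and extremally disconnected. The natural clopen sets $U_s\subseteq K$, for $s\in\omega_1^{<\omega}$, form a $\pi$-base. For each $n$, the sets $U_s$ with $|s|=n$ are pairwise disjoint and have dense union. By the Baire theorem, $G=\bigcap_n\bigcup_{|s|=n}U_s$ is dense.

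Fix an injection $c:\omega_1^{<\omega}\times\omega_1^{<\omega}\times2\to\omega_1$. For $s,t$ of equal length, choose
\[
a_{s,t}\in G\cap U_{s^\frown c(s,t,0)},\qquad b_{s,t}\in G\cap U_{t^\frown c(s,t,1)}.
\]
Let $D_n=\{(a_{s,t},b_{s,t}):|s|=|t|=n\}$, and let $A_n$ be the set of coordinates of these pairs. The union of the $D_n$ is dense in $K^2$. The points chosen for $A_n$ lie in distinct sets $U_u$ with $|u|=n+1$. Hence $D_n$ is discrete, and no point of $G$ is an accumulation point of $A_n$. By extremal disconnectedness, disjoint subsets of $A_n$ have disjoint closures.

A pair $(p,q)\in\overline{D_n}\setminus D_n$ is the limit of a non-principal ultrafilter on $D_n$. By the preceding paragraph, $p$ and $q$ are distinct, neither belongs to $G$, and each of them determines the ultrafilter. Call two points \emph{linked} if they form such a pair, in either order, for some $n$. Then each point is linked to at most countably many points and never to itself. Points of $G$ are linked to none.

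Every infinite closed subset of $K$ contains a copy of $\beta\omega$, so every countably infinite subset of $K$ has at least $2^{\mf c}$ accumulation points. Start from $\bigcup_nA_n$ and perform a recursion of length $\mf c$. At each step, add an accumulation point of a given countably infinite set of earlier points, choosing it to be linked to no earlier point. Since $\mf c^{\aleph_0}=\mf c$ and $\mathrm{cf}(\mf c)>\omega$, we can arrange to treat every countably infinite subset of the resulting space $X$.

So $X$ is countably compact and contains no linked pair. The latter means that each $D_n$ is closed in $X^2$, so $X^2$ is $e$-separable. Finally, $X$ is dense in $K$, which is not ccc, so $X$ is not separable.
\end{proof}

\section{The least size of a $\sigma$-discrete dense set}\label{sizes}

Assuming $\aleph_1<\mf c$, Dias and Soukup found a $d$-separable space $X$ with no $\sigma$-discrete dense set of size $d(X)$ \cite[Proposition 4.4]{DS}. Their Problems 4.6 and 4.7 ask for ZFC versions. We obtain these by replacing their $L$-space with a space in which all meager sets are nowhere dense.

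\begin{thm}\label{meager}
If $\lambda$ is infinite and $\lambda^{\aleph_0}=\lambda\le2^{\mf c}$, then there is a dense $Y\subseteq2^\lambda$ of size at most $\mf c$ whose meager subsets are all nowhere dense. In particular, its $\sigma$-discrete subsets are nowhere dense.
\end{thm}

\begin{proof}
By the Engelking--Kar\l owicz theorem \cite{EK}, there are $z_i\in2^\lambda$, for $i<\mf c$, such that every countable partial function from $\lambda$ to $2$ is extended by some $z_i$. Enumerate as $\{M_\xi:\xi<\lambda\}$ the meager $F_\sigma$ subsets of $2^\lambda$ that depend on countably many coordinates. This family is closed under countable unions. Since $2^\lambda$ is ccc, every meager set is contained in one of its members.

Partition $\lambda$ into countably infinite sets $S_\xi$, $\xi<\lambda$. Obtain $y_i$ from $z_i$ by changing its values on $S_\xi$ to $0$ for every $\xi$ with $z_i\in M_\xi$. Let $Y=\{y_i:i<\mf c\}$. For countable $S\subseteq\lambda$, put $M(S)=\bigcup\{M_\xi:S_\xi\cap S\ne\emptyset\}$. If $z_i\notin M(S)$, then $y_i\uhp S=z_i\uhp S$.

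Let $O$ be a non-empty basic open set with finite support $S$. The set $O\setminus M(S)$ is non-empty and depends on countably many coordinates, so it contains some $z_i$. Then $y_i\in O$. Thus $Y$ is dense.

Finally, suppose that $M_\eta$ depends on the countable set $S$, and choose $\xi$ with $M_\xi=M_\eta\cup M(S)$. If $y_i\in M_\eta$, then $z_i\in M_\xi$, and so $y_i$ vanishes on the infinite set $S_\xi$. Hence $Y\cap M_\eta$ is nowhere dense. The last assertion follows because $Y$ has no isolated points.
\end{proof}

\begin{corol}
There is a zero-dimensional $d$-separable space of density at most $\mf c$ whose $\sigma$-discrete dense subsets all have size $2^{\mf c}$.
\end{corol}

\begin{proof}
Take $Y$ from Theorem \ref{meager} with $\lambda=2^{\mf c}$, and let $E\subseteq2^\lambda$ be the set of points with finite support. The set $E$ is dense and $\sigma$-discrete, and its subsets of size less than $\lambda$ are nowhere dense. In $Y\cup E$, a $\sigma$-discrete set of size less than $\lambda$ is therefore a union of two nowhere dense sets.
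\end{proof}

\begin{corol}
There is a dense $Y\subseteq2^{\omega_2}$ of size $\aleph_1$ whose $\sigma$-discrete subsets are all nowhere dense.
\end{corol}

\begin{proof}
Under CH, apply Theorem \ref{meager} with $\lambda=\omega_2$. Otherwise, the argument of \cite{DS} applies. Take a countable dense $D\subseteq2^{\omega_2}$. The proof of \cite[Claim 4.5]{DS} gives a dense, hereditarily Lindel\"of $Y\subseteq D^{\omega_1}$ of size $\aleph_1$ whose points are all eventually equal to one fixed member of $D$. The $\sigma$-discrete subsets of $Y$ are countable, hence nowhere dense, and $Y$ is dense in $(2^{\omega_2})^{\omega_1}\simeq2^{\omega_2}$.
\end{proof}

Problem 4.8 of \cite{DS} asks whether every compact $d$-separable space $X$ has a $\sigma$-discrete dense set of size $d(X)$. We show that this cannot be proved in ZFC. The hypotheses below hold after adding $\aleph_2$ Hechler reals to $L$ with finite supports, since that forcing preserves Suslin trees.

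\begin{thm}\label{compact}
If there is a Suslin line and $\mf b>\omega_1$, then there is a compact $d$-separable space of density $\aleph_1$ with no $\sigma$-discrete dense subset of size less than $\mf b$.
\end{thm}

\begin{proof}
Take $(f_\xi)_{\xi<\mf b}$ from Fact \ref{b}. Let $C=(\omega+1)^\omega$, and let $Q$ be the countable set of points of $C$ that are eventually equal to $\omega$. For $q\in Q$ put
\[
I_q=\{(\xi,m)\in\mf b\times\omega:f_\xi\le_m q\},\qquad \hat q=(q,I_q).
\]
Identifying sets with characteristic functions, let $Z$ be the closure of $\hat Q=\{\hat q:q\in Q\}$ in $C\times2^{\mf b\times\omega}$. Let $V_{\xi,m}$ be the clopen set $\{(x,I)\in Z:(\xi,m)\in I\}$. It is non-empty, since it contains $\hat q$ for the constant function $q=\omega$.

\begin{clm}\label{bounded}
If $(x,I)\in Z\setminus\hat Q$, then $I\subseteq\gamma\times\omega$ for some $\gamma<\mf b$.
\end{clm}

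\begin{proof}
Every $(x,I)\in Z$ has the following two properties:
\begin{itemize}
\item[(i)] if $(\xi,m)\in I$, then $f_\xi\le_m x$;
\item[(ii)] if $(\eta,l)\in I$, $\xi\le\eta$ and $f_\xi\le_m x$, then $(\xi,m)\in I$.
\end{itemize}
Indeed, (i) is a closed condition that holds on $\hat Q$. For (ii), choose $l'\ge l,m$ with $f_\xi\le_{l'}f_\eta$. The requirements $(\eta,l)\in I$, $(\xi,m)\notin I$, and $f_\xi(n)\le x(n)$ for $m\le n<l'$ define a clopen set. This set misses $\hat Q$, and hence misses $Z$.

Suppose that the first coordinates of members of $I$ are unbounded in $\mf b$. By (i), $f_\xi\le^*x$ for all $\xi$, so $x\in Q$ by Fact \ref{b}. Now (i) and (ii) give $I=I_x$, that is, $(x,I)\in\hat Q$.
\end{proof}

For $q\in Q$ and $\gamma<\mf b$, let $q^\gamma=\bigl(q,I_q\cap((\gamma+1)\times\omega)\bigr)$. This point belongs to $Z$: if $q_l$ is obtained from $q$ by changing its $l$th value to $f_\gamma(l)$, then $\hat q_l\to q^\gamma$. Also $q^\gamma\to\hat q$ as $\gamma\to\mf b$. The set $\{q^\gamma:\gamma<\mf b\}$ is discrete. Indeed, if $q$ equals $\omega$ from $m$ on, then $V_{\gamma,m}\setminus V_{\gamma+1,m}$ isolates $q^\gamma$ in it.

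Let $K$ be a compact Suslin line. It is hereditarily Lindel\"of and has density $\aleph_1$. So $X=K\times Z$ is compact and has density $\aleph_1$. List a dense subset of $K$ as $(k_\gamma)_{\gamma<\mf b}$, with each point repeated cofinally often. For $q\in Q$, the set $\{(k_\gamma,q^\gamma):\gamma<\mf b\}$ is discrete, and its closure contains $K\times\{\hat q\}$. (A similar pairing is used in \cite{JS} and \cite{DS}.) Hence $X$ is $d$-separable.

Finally, let $D\subseteq X$ be $\sigma$-discrete with $|D|<\mf b$. The set $D\cap(K\times\hat Q)$ is countable, so its projection to $K$ misses a non-empty open set $O$. By Claim \ref{bounded} and the regularity of $\mf b$, the rest of $D$ misses $K\times V_{\xi,0}$ for some $\xi$. So $D$ misses $O\times V_{\xi,0}$ and is not dense.
\end{proof}

\section{Final remarks and open problems}

By Theorem A, a model in which Question \ref{q} has a negative answer must satisfy $\mf p<\mf b$, the Singular Cardinal Hypothesis, and the failure of $\square^*_\lambda$ at every singular $\lambda$ of countable cofinality. It must also have no Suslin lines.

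\begin{prob}
Is it consistent, relative to large cardinals, that every perfect, first countable, regular space is $e$-separable?
\end{prob}

Perfect GO-spaces are paracompact, and so is the space of Theorem \ref{caseII}. The proof of Theorem \ref{caseI} does not give paracompactness.

\begin{prob}
Does Martin's Maximum imply that every perfectly normal, paracompact, first countable space is $e$-separable?
\end{prob}

Lastly, we do not know whether Theorem \ref{compact} needs any hypothesis.

\begin{prob}
Does $\mathrm{GCH}$ imply that every compact $d$-separable space $X$ has a $\sigma$-discrete dense subset of size $d(X)$?
\end{prob}

\end{document}
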